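\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Mlt}{Mlt}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\UT}{UT}

\begin{document}

\title{Multiplication Groups of Loops of Bounded Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite $2$-group embeds in the inner mapping group of a finite Moufang loop of exponent $4$, and an $m$-generated loop of this kind can have order at least $2^{m^{(1-o(1))m}}$, far beyond the order of the Burnside group $B(m,4)$. We prove analogous statements for Bruck loops of every odd exponent greater than $3$, and show that Engel Lie triple systems need not be locally nilpotent in any odd characteristic.
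\end{abstract}

\maketitle

\section{Introduction}

A \underline{Moufang loop} is a loop with the identities
\[
x(y(xz))=(x(yx))z, \qquad ((zx)y)x=z((xy)x).
\]
A \underline{Bruck loop} is a loop with the first of these identities and the identity $(xy)^{-1}=x^{-1}y^{-1}$. The left and right translations of a loop $Q$ generate its \underline{multiplication group} $\Mlt(Q)$. The stabilizer of $1$ in $\Mlt(Q)$ is the \underline{inner mapping group} $\Inn(Q)$. We say that $Q$ has exponent $n$ if $x^n=1$ for all $x\in Q$.

If a Moufang loop has $m$ generators, then its multiplication group has $2m$ generators. A bound for the exponent of $\Mlt(Q)$ in terms of the exponent of $Q$ would therefore reduce the Restricted Burnside Problem for Moufang loops to the same problem for groups. We show that there is no such bound, and that the orders of the loops grow much faster than the orders of groups of the same exponent.

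\begin{mainthm}\label{thm:1}
\begin{enumerate}
\item Every finite $2$-group embeds in $\Inn(Q)$ for some finite Moufang loop $Q$ of exponent $4$.
\item For all $r\geq 1$, $d\geq 2$ there is a finite $(r+d)$-generated Moufang loop $Q$ of exponent $4$ with $\log_2|Q|\geq (d-1)^r$.
\end{enumerate}
In both cases $Q$ can be chosen to be an extension of an elementary abelian group by an elementary abelian group.
\end{mainthm}

Free groups are residually finite $2$-groups. Hence, by (1), no nontrivial group law holds in the multiplication groups of all finite Moufang loops of exponent $4$. Taking $d=\lceil m/\log m\rceil+1$ and $r=m-d$ in (2), we get $m$-generated loops with
\[
\log_2|Q|\geq m^{(1-o(1))m}.
\]
For the free Burnside group, A.~Mann \cite{Mann} proved that
\[
\log_2|B(m,4)|\leq (4+2\sqrt2)^m .
\]
So there is no constant $C$ such that $|B(Cm,4)|^C$ bounds the orders of finite $m$-generated Moufang loops of exponent $4$ for all $m$.

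For Bruck loops the same happens for every odd exponent $n>3$.

\begin{mainthm}\label{thm:2}
Let $p$ be an odd prime. Put $q=p$ if $p\geq5$, and $q=9$ if $p=3$.
\begin{enumerate}
\item Every finite $p$-group embeds in $\Inn(X)$ for some finite Bruck loop $X$ of exponent $q$. The image can be chosen inside the group generated by the left translations.
\item For all $r\geq1$, $d\geq 2$ there is a finite $(r+d)$-generated Bruck loop $X$ of exponent $q$ with $\log_p|X|\geq(d-1)^r$.
\end{enumerate}
\end{mainthm}

The Lie algebras behind these examples violate local nilpotence. Recall that a Lie algebra $L$ with automorphisms $\rho,\sigma$, $\rho^3=\sigma^2=(\rho\sigma)^2=1$, is an \underline{algebra with triality} if $1+\rho+\rho^2$ annihilates $H=\{x^\sigma-x\mid x\in L\}$. A Lie triple system is \underline{$2k$-Engel} if, for every element $a$, the $k$-th power of the operator $x\mapsto[[x,a],a]$ is zero.

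\begin{mainthm}\label{thm:3}
Let $F$ be a field of characteristic $p>0$.
\begin{enumerate}
\item If $p$ is odd, then there is a $3$-generated $(p-1)$-Engel Lie triple system over $F$ that is infinite dimensional and not nilpotent.
\item If $p=2$, then there is a Lie algebra with triality over $F$ that is generated by three elements of $H$ and their images under $\rho$, satisfies
\[
[H,H]=0,\qquad \ad(a)^2=0,\qquad [a,a^\rho]=0\quad(a\in H),
\]
and contains a nonabelian free Lie algebra.
\end{enumerate}
\end{mainthm}

The Restricted Burnside Problem for groups was solved by E.~Zelmanov \cite{Z1}, \cite{Z2}, who proved that Engel Lie algebras are locally nilpotent. Moufang loops of prime exponent were treated by A.~Grishkov \cite{Gr} and G.~Nagy \cite{Nagy}. The exponents $p^n$, $p>3$, were treated by A.~Grishkov, L.~Sabinina and E.~Zelmanov \cite{GSZ}. They derive local nilpotence from Engel identities on the space $H$, and Theorem \ref{thm:3}(2) shows that this step is false for $p=2$.

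The closest predecessor of Theorem \ref{thm:2} is due to A.~Saki and U.~Faghihi \cite{SF}. For each odd prime power $p^a$ they found a finite involutory quandle that satisfies the Burnside identity of exponent $p^a$ and has a displacement of order $p^{a+1}$. In that language, Theorem \ref{thm:2}(1) says that for $p^a>3$ the displacement group can contain any finite $p$-group. It also shows that, for an involutory automorphism $\sigma$ of a finite group $G$ of odd order, the orders of the commutators $[x,\sigma]$ do not bound the exponent of $[G,\sigma]$. S.~Rodrigues and P.~Shumyatsky \cite{RS} obtained such bounds under additional hypotheses.

Our results are negative, and they do not settle the Restricted Burnside Problem itself for Moufang loops of exponent $2^n$ or for Bruck loops of odd exponent. The number of generators in Theorems \ref{thm:1} and \ref{thm:2} is unbounded, and we do not know whether the triple system of Theorem \ref{thm:3} can arise from a Bruck loop of bounded exponent. We also leave open whether the exponent of $\Mlt(Q)$ is bounded for finite Moufang loops $Q$ of a given odd exponent.

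The constructions use three known devices. The first is the doubling of a group introduced by O.~Chein \cite{Chein}. The second is the use of square-zero or Grassmann coefficients, as in \cite{Z1}, \cite{Z3}. The third is the extension of $S\otimes F[\xi]/(\xi^p)$ by a derivation, familiar from the work of R.~Block \cite{Block}.

\section{A degeneration of Chein loops}\label{sec:2}

For a group $\Gamma$, the \underline{Chein loop} $M(\Gamma,2)$ is the set $\Gamma\cup\Gamma u$ with the multiplication
\begin{equation}\label{eq:chein}
g\cdot h=gh,\quad g\cdot hu=(hg)u,\quad gu\cdot h=(gh^{-1})u,\quad gu\cdot hu=h^{-1}g.
\end{equation}
It is a Moufang loop \cite{Chein}. We construct a limit of these loops in which the exponent drops to $4$, while the noncommutativity of $\Gamma$ survives in the inner mappings.

Let $R$ be a commutative associative $\F_2$-algebra with $1$. Let $\Theta$ be an additive subgroup of $R$ such that $\theta^2=0$ for all $\theta\in\Theta$, and let $A$ be an associative $R$-algebra. Denote by $Q(\Theta,A)$ the set $\Theta\times A$ with the multiplication
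\begin{equation}\label{eq:mult}
(\theta,s)(\eta,t)=\bigl(\theta+\eta,\ s+t+\theta t^2+\eta[s,t]+\theta\eta[s,t^2]\bigr),
\end{equation}
where $[s,t]=st-ts$.

\begin{lemma}\label{lem:2.1}
Let $v,w$ be nonassociative words in $x_1,\dotsc,x_k$. If the identity $v=w$ holds in all Chein loops, then it holds in $Q(\Theta,A)$.
\end{lemma}

\begin{proof}
Let $e$ be an indeterminate and put
\[
\Lambda=\F_2[e][\theta_1,\dotsc,\theta_k]/(\theta_i^2+e\theta_i,\ 1\leq i\leq k).
\]
This is a free $\F_2[e]$-module. Let $\Theta_0$ be the $\F_2$-span of $\theta_1,\dotsc,\theta_k$. Fix $N\geq1$, and let $B$ be the free associative $\Lambda$-algebra without $1$ on $t_1,\dotsc,t_k$, taken modulo words of length $>N$. For $t\in B$ put $t^\sharp=\sum_{j\geq0}e^jt^{j+2}$. Define a multiplication on $\Theta_0\times B$ by
\begin{multline}\label{eq:def}
(\theta,s)*(\eta,t)\\
=\bigl(\theta+\eta,\ s+t+est+\theta(t^\sharp+est^\sharp)+\eta[s,t]+\theta\eta[s,t^\sharp]\bigr).
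\end{multline}

Let $E=\F_2(e)$, and let $B_E$ be the algebra defined like $B$ with $E$ in place of $\Lambda$. It is nilpotent, so $\Gamma=1+B_E$ is a group. There are $2^k$ homomorphisms $\chi:\Lambda\to E$ of $\F_2[e]$-algebras, given by the choices $\chi(\theta_i)\in\{0,e\}$. They separate the elements of $\Lambda$, because $\Lambda$ embeds in $\Lambda\otimes_{\F_2[e]}E\cong E^{2^k}$. Extend each $\chi$ to a homomorphism $B\to B_E$, and define $f_\chi:\Theta_0\times B\to M(\Gamma,2)$ by
\[
f_\chi(\theta,s)=
\begin{cases}
1+e\chi(s), & \chi(\theta)=0,\\
(1+e\chi(s))u, & \chi(\theta)=e.
\end{cases}
\]

For $g=1+es$ and $h=1+et$ in $\Gamma$ we have $h^{-1}=1+e(t+et^\sharp)$. Hence
\begin{align*}
gh&=1+e\bigl(s+t+est\bigr),\\
hg&=1+e\bigl(s+t+est+e[s,t]\bigr),\\
gh^{-1}&=1+e\bigl(s+t+est+e(t^\sharp+est^\sharp)\bigr),\\
h^{-1}g&=1+e\bigl(s+t+est+e(t^\sharp+est^\sharp)+e[s,t]+e^2[s,t^\sharp]\bigr).
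\end{align*}
The expressions in large parentheses are the values of the second component of \eqref{eq:def} at $(\theta,\eta)=(0,0)$, $(0,e)$, $(e,0)$, $(e,e)$. By \eqref{eq:chein}, every $f_\chi$ preserves multiplication. Together these maps separate points, so the identity $v=w$ holds in $(\Theta_0\times B,*)$.

Now factor out $e$. Then $\Lambda$ becomes $R_0=\F_2[\theta_1,\dotsc,\theta_k]/(\theta_1^2,\dotsc,\theta_k^2)$, the element $t^\sharp$ becomes $t^2$, and \eqref{eq:def} becomes \eqref{eq:mult}. Since $N$ is arbitrary, $v=w$ holds in $Q(\Theta_0,A_0)$, where $A_0$ is the free associative $R_0$-algebra without $1$ on $t_1,\dotsc,t_k$.

Finally, any $k$ elements of $Q(\Theta,A)$ are the images of the elements $(\theta_i,t_i)$ under the multiplicative map induced by suitable homomorphisms $R_0\to R$ and $A_0\to A$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:2.2}
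$Q(\Theta,A)$ is a Moufang loop of exponent $4$. The subset $\{0\}\times A$ is a normal subloop isomorphic to $(A,+)$, and the factor loop is isomorphic to $(\Theta,+)$.
\end{proposition}

\begin{proof}
The element $(0,0)$ is the identity element. By Lemma \ref{lem:2.1} the Moufang identities hold, and so do $x(xy)=(xx)y$ and $(yx)x=y(xx)$.

For $x=(\theta,s)$, formula \eqref{eq:mult} gives $x^2=(0,\theta s^2)$ and $(x^2)^2=(0,0)$. Thus the left and right translations by $x$ satisfy $L_x^4=R_x^4=1$. In particular they are bijective, so $Q(\Theta,A)$ is a loop of exponent $4$. The projection onto $\Theta$ is a homomorphism with kernel $\{0\}\times A$, and $(0,s)(0,t)=(0,s+t)$.
\end{proof}

For elements $x,y$ of a loop, the inner mapping $R(x,y)=R_xR_yR_{xy}^{-1}$ sends $z$ to the unique element $z'$ with $(zx)y=z'(xy)$.

\begin{lemma}\label{lem:2.3}
Let $x=(0,t)$ and $y=(\theta,0)$. Then $R(x,y)$ acts on $Q(\Theta,A)$ by
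\[
(\eta,s)\mapsto\bigl(\eta,\ s+\theta[s,t+\eta t^2]\bigr).
\]
\end{lemma}

\begin{proof}
We have $xy=(\theta,t)$, and
\begin{align*}
((\eta,s)x)y&=(\eta+\theta,\ s+t+\eta t^2),\\
(\eta,s')(xy)&=(\eta+\theta,\ s'+t+\eta t^2+\theta[s',t+\eta t^2]).
\end{align*}
Since $\theta^2=0$, these are equal for $s'=s+\theta[s,t+\eta t^2]$.
\end{proof}

\section{Groups with an involutory automorphism}\label{sec:3}

Let $G$ be a finite group of odd order with an automorphism $\sigma$ of order $2$, and let $X(G)=\{x\in G\mid x^\sigma=x^{-1}\}$. By G.~Glauberman \cite{Gl}, the operation
\[
x\circ y=x^{1/2}yx^{1/2}
\]
makes $X(G)$ a Bruck loop in which powers agree with powers in $G$.

The group $G$ acts on $X(G)$ by $y\mapsto gy(g^\sigma)^{-1}$, and the left translation by $x$ is the action of $x^{1/2}$. It follows that a $\sigma$-fixed element $c$ of the subgroup $\langle X(G)\rangle$ induces an inner mapping $y\mapsto cyc^{-1}$ that is a product of left translations.

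\begin{lemma}\label{lem:3.1}
If elements $x_1,\dotsc,x_m\in X(G)$ generate the group $G$, then they generate the loop $X(G)$.
\end{lemma}

\begin{proof}
Let $Y$ be the subloop that they generate. For $x,y\in Y$ we have $xy^{-1}x=x^2\circ y^{-1}\in Y$, and in the semidirect product $G\langle\sigma\rangle$
\[
(x\sigma)(y\sigma)(x\sigma)=xy^{-1}x\sigma.
\]
So the set of involutions $Y\sigma$ is invariant under conjugation by its own elements. It generates $G\langle\sigma\rangle$, hence it is a normal subset. By Sylow's theorem all involutions of $G\langle\sigma\rangle$ are conjugate. Therefore $Y\sigma=X(G)\sigma$.
\end{proof}

Let $p$ be an odd prime and let $A=A_0\oplus A_1$ be a finite associative $\mathbb{Z}/2$-graded $\F_p$-algebra with $1$. Suppose that $A_1$ lies in a nilpotent graded ideal $J$, and put $J_0=J\cap A_0$. Let $\Theta$ be a subspace of $A_1$ whose elements commute with $A_0$ and anticommute with $A_1$. Then $\theta A\theta=0$ for every $\theta\in\Theta$.

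For $a\in1+J_0$, $b\in A_1$ and $\theta\in\Theta$ put
\[
m(a,b)=\begin{pmatrix}a&b\\0&a\end{pmatrix},\qquad
u(b)=m(1,b),\qquad
l(\theta)=\begin{pmatrix}1&0\\ \theta&1\end{pmatrix}.
\]
Direct multiplication gives
\begin{equation}\label{eq:rel}
\begin{split}
m(a,b)\,m(a',b')&=m(aa',\,ab'+ba'),\\
l(\theta)^{-1}m(a,b)\,l(\theta)&=m(a+b\theta,\,b),\\
m(a,c)^{-1}u(b)\,m(a,c)&=u(a^{-1}ba).
\end{split}
\end{equation}
Hence the products $m(a,b)l(\theta)$ form a group $G(\Theta,A)$. It lies in $1+M_2(J)$, so it is a finite $p$-group. Let $\sigma$ be conjugation by $\operatorname{diag}(1,-1)$. Then $m(a,b)^\sigma=m(a,-b)$ and $l(\theta)^\sigma=l(-\theta)$.

\begin{proposition}\label{prop:3.2}
If $g\in G(\Theta,A)$ and $g^\sigma=g^{-1}$, then $(g-1)^4=0$. Consequently, the Bruck loop $X(G(\Theta,A))$ has exponent $p$ if $p\geq5$, and exponent $9$ if $p=3$.
\end{proposition}

\begin{proof}
Write $g=l(\theta/2)\,h\,l(\theta/2)$ with $h=m(a,b)$. The equality $g^\sigma=g^{-1}$ is equivalent to $h^\sigma h=1$. This implies $a^2=1$, and so $a=1$, because $1+J_0$ has odd order.

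Thus $g$ is conjugate to $l(\theta)u(b)=1+Z$, where
\[
Z=\begin{pmatrix}0&b\\ \theta&\theta b\end{pmatrix},\qquad
Z^2=\begin{pmatrix}b\theta&b\theta b\\0&\theta b\end{pmatrix}.
\]
Every entry of $Z^4$ lies in $A\theta A\theta A=0$. The last assertion follows from $g^{p^i}-1=(g-1)^{p^i}$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:4}

Every finite $p$-group embeds in a unitriangular group $\UT_k(\F_p)$, $k\geq2$, by means of its regular representation. We denote matrix units by $E_{ij}$.

\begin{lemma}\label{lem:4.1}
Let $R$ be a commutative $\F_p$-algebra with $1$, and let the product of $z_1,\dotsc,z_{k-1}\in R$ be nonzero. Then the matrices $1+z_iE_{i,i+1}$, $1\leq i<k$, generate a group isomorphic to $\UT_k(\F_p)$. No element of this group other than $1$ commutes with all of $M_k(\F_p)$.
\end{lemma}

\begin{proof}
The linear map given by $E_{ij}\mapsto z_iz_{i+1}\dotsm z_{j-1}E_{ij}$, $i\leq j$, is an injective homomorphism from the algebra of upper triangular matrices over $\F_p$ to $M_k(R)$. It sends the generators $1+E_{i,i+1}$ of $\UT_k(\F_p)$ to the given matrices. A matrix that commutes with all matrix units is scalar, and the only unitriangular scalar matrix is $1$.
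\end{proof}

\begin{proof}[Proof of part \textup{(1)}]
Let
\[
R=\F_2[\theta_1,\dotsc,\theta_{k-1}]/(\theta_1^2,\dotsc,\theta_{k-1}^2).
\]
Let $\Theta$ be the span of the $\theta_i$, and let $A=M_k(R)$. By Proposition \ref{prop:2.2}, $Q=Q(\Theta,A)$ is a finite Moufang loop of exponent $4$ with the required structure.

Apply Lemma \ref{lem:2.3} to $t=E_{i,i+1}$ and $\theta=\theta_i$. Since $t^2=0$ and $\theta_i^2=0$, we obtain the inner mapping
\[
(\eta,s)\mapsto(\eta,\,a_i^{-1}sa_i),\qquad a_i=1+\theta_iE_{i,i+1}.
\]
By Lemma \ref{lem:4.1}, these mappings generate a subgroup of $\Inn(Q)$ isomorphic to $\UT_k(\F_2)$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Let $R=\F_2[\theta_1,\dotsc,\theta_r]/(\theta_1^2,\dotsc,\theta_r^2)$, and let $\Theta$ be the span of the $\theta_i$. Let $A$ be the free associative $R$-algebra on $t_1,\dotsc,t_d$ modulo words of length $>r+1$. Consider the subloop $Q$ of the finite loop $Q(\Theta,A)$ generated by the $r+d$ elements $(\theta_i,0)$ and $(0,t_j)$.

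The set $V=\{s\in A\mid(0,s)\in Q\}$ is an additive subgroup of $A$. By Lemma \ref{lem:2.3} with $\eta=0$, it is closed under all the maps $s\mapsto\theta_i[s,t_j]$. Therefore $V$ contains the elements
\[
\theta_1\dotsm\theta_r\,[\dotsc[[t_1,t_{j_1}],t_{j_2}],\dotsc,t_{j_r}],\qquad 2\leq j_1,\dotsc,j_r\leq d.
\]
In the expansion of such a commutator, the only word that starts with $t_1$ is $t_1t_{j_1}\dotsm t_{j_r}$. So these $(d-1)^r$ elements are linearly independent over $\F_2$, and $\log_2|Q|\geq(d-1)^r$.

By Proposition \ref{prop:2.2}, the subloop $\{0\}\times V$ is normal in $Q$, and both it and the factor loop are elementary abelian groups.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:5}

\begin{proof}[Proof of part \textup{(1)}]
Let $\Lambda$ be the Grassmann algebra over $\F_p$ on the generators $\theta_1,\dotsc,\theta_{k-1}$, $\eta_0,\dotsc,\eta_{k-1}$. Let $A=M_k(\Lambda)$, with the grading inherited from $\Lambda$. Let $J$ consist of the matrices whose entries have zero constant term, and let $\Theta$ be the span of the scalar matrices $\theta_i$. By Proposition \ref{prop:3.2}, $X=X(G(\Theta,A))$ is a finite Bruck loop of exponent $q$. It contains all elements $l(\theta)$ and $u(b)$.

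Put $b_i=\eta_iE_{i,i+1}$. Then $b_i\theta_ib_i=0$, and \eqref{eq:rel} gives
\[
l(\theta_i)^{-1}u(b_i)\,l(\theta_i)\,u(-b_i)=m(1+\eta_i\theta_iE_{i,i+1},\,0).
\]
These elements lie in $\langle X\rangle$ and are fixed by $\sigma$. Apply Lemma \ref{lem:4.1} to the even part of $\Lambda$ and $z_i=\eta_i\theta_i$. It shows that they generate a group $U\cong\UT_k(\F_p)$. As we saw in Section \ref{sec:3}, conjugation by $U$ gives inner mappings of $X$ that are products of left translations.

It remains to show that $U$ acts faithfully. Suppose that $m(a,0)\in U$ commutes with $u(\eta_0c)$ for all $c\in M_k(\F_p)$. Then $\eta_0(ac-ca)=0$. The entries of $a$ do not involve $\eta_0$, so $ac=ca$ for all $c$. By Lemma \ref{lem:4.1}, $a=1$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Let $A$ be the associative $\F_p$-algebra with $1$ on odd generators $\theta_1,\dotsc,\theta_r,t_1,\dotsc,t_d$, subject to two kinds of relations: each $\theta_i$ anticommutes with all the generators, and every word of length $r+2$ in $t_1,\dotsc,t_d$ is zero. This is the graded tensor product of a truncated free algebra and a Grassmann algebra. It has a basis consisting of the elements $w\theta_{i_1}\dotsm\theta_{i_s}$, where $i_1<\dotsb<i_s$ and $w$ is a word of length $\leq r+1$ in the $t_j$.

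Let $J$ be the ideal generated by all the generators, and let $\Theta$ be the span of the $\theta_i$. The $r+d$ elements $l(\theta_i)$ and $u(t_j)$ generate a $\sigma$-invariant subgroup $G$ of $G(\Theta,A)$. By Lemma \ref{lem:3.1} and Proposition \ref{prop:3.2}, $X=X(G)$ is an $(r+d)$-generated Bruck loop of exponent $q$.

The set $V=\{b\in A_1\mid u(b)\in G\}$ is a subspace of $A_1$, and $|X|\geq|V|$. By \eqref{eq:rel}, the group $G$ contains $m(a,t_j)$ with $a=1+t_j\theta_i$, and $V$ is invariant under conjugation by $a$. For $b\in A_1$ we have
\[
a^{-1}ba-b=bt_j\theta_i-t_j\theta_ib=(bt_j+t_jb)\theta_i.
\]
Hence $V$ is closed under the maps $b\mapsto(bt_j+t_jb)\theta_i$.

Start with $b=t_1$ and apply these maps for $(i,j)=(1,j_1),\dotsc,(r,j_r)$, where $2\leq j_1,\dotsc,j_r\leq d$. The result is $w\theta_1\dotsm\theta_r$, where $w$ is a linear combination of words in the $t_j$. The only term of $w$ that starts with $t_1$ is $\pm t_1t_{j_1}\dotsm t_{j_r}$. Therefore $\dim V\geq(d-1)^r$.
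\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:6}

Let $S$ be the free Lie algebra over $F$ on $s_1,s_2$. For a commutative algebra $O$, we write $sf$ for the element $s\otimes f$ of the Lie algebra $S\otimes O$.

\begin{proof}[Proof of part \textup{(1)}]
Let $O=F[\xi]/(\xi^p)$ and $\partial=d/d\xi$. Form the semidirect sum
\[
L=F\partial+S\otimes O,\qquad[\partial,sf]=s\,\partial(f).
\]
The substitution $\xi\mapsto-\xi$, $\partial\mapsto-\partial$ defines an automorphism $\sigma$ of $L$. Its $(-1)$-eigenspace
\[
T=F\partial+S\xi+S\xi^3+\dotsb+S\xi^{p-2}
\]
is an infinite dimensional Lie triple system. It is not nilpotent, because $[\partial,s_2\xi]=s_2$ acts on $S\xi$ as the nonnilpotent operator $\ad(s_2)$.

The Lie subalgebra generated by $\partial$, $s_1\xi^{p-2}$, $s_2\xi^{p-2}$ contains $s_i\xi^k$ for $0\leq k\leq p-2$. Hence it contains $S$ and all the spaces $S\xi^k$, $k\leq p-2$. So its $(-1)$-eigenspace is $T$. This eigenspace is spanned by the left-normed commutators of odd length in the three generators. Thus these elements generate $T$ as a triple system.

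We now prove that $\ad(a)^{p-1}T=0$ for all $a\in T$. After extending scalars we may assume that $F$ is infinite. Write $a=\lambda\partial+f$ with $f\in T\cap(S\otimes O)$. For fixed $f$ and $x\in T$, the element $\ad(a)^{p-1}x$ is a polynomial in $\lambda$. It therefore suffices to consider $\lambda\neq0$, and after scaling we may take $\lambda=1$.

Suppose that $f\neq0$, and let $s\xi^{2j-1}$ be its lowest term, $1\leq j\leq(p-1)/2$. Consider the inner derivation
\[
D:y\mapsto\frac1{2j}[s\xi^{2j},y].
\]
We have $D\partial=-s\xi^{2j-1}$ and $D^2\partial=0$. On $S\otimes O$ the operator $D$ raises the degree in $\xi$ by $2j\geq 2$. So $D^{(p+1)/2}=0$, and $[D^\mu x,D^\nu y]=0$ whenever $\mu+\nu\geq p$. By the Leibniz rule, $\exp D=\sum_{\mu<p}D^\mu/\mu!$ is an automorphism of $L$. It commutes with $\sigma$, and it sends $\partial+f$ to $\partial+f_1$ with $f_1\in S\otimes\xi^{2j+1}O$.

Repeating this step, we find an automorphism that preserves $T$ and sends $a$ to $\partial$. Finally, $\ad(\partial)^{p-1}T=0$, since only powers of $\xi$ up to $\xi^{p-2}$ occur in $T$.
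\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Let $O=F[\xi_1,\xi_2]/(\xi_1^2,\xi_2^2)$, and let $\partial_1,\partial_2$ be the partial derivatives. Put
\[
L=F\partial_1+F\partial_2+S\otimes O.
\]
In characteristic $2$ the group $GL_2(\F_2)\cong S_3$ acts on $O$ by linear substitutions, and hence acts on $L$. Let $\sigma$ interchange the indices $1$ and $2$, and let $\rho$ be an element of order $3$. With $\xi=\xi_1+\xi_2$ and $\partial=\partial_1+\partial_2$ we have
\[
H=\{x^\sigma-x\mid x\in L\}=F\partial+S\xi.
\]
The automorphism $\rho$ permutes each of the triples $\xi,\xi_1,\xi_2$ and $\partial,\partial_1,\partial_2$ cyclically, and each triple has sum zero. Therefore $L$ is a Lie algebra with triality.

Since $\xi^2=0$ and $\partial(\xi)=0$, we have $[H,H]=0$. For $a=\lambda\partial+s\xi$ it follows that
\[
\ad(a)^2=\lambda^2\ad(\partial)^2+\ad(s\xi)^2.
\]
The first summand is zero because $\partial^2=0$ on $O$. The second vanishes on $S\otimes O$ because $\xi^2=0$, and it sends $\partial_i$ to $[s,s]\xi=0$. Moreover,
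\[
[a,a^\rho]=\lambda s\bigl(\partial(\xi^\rho)+\partial^\rho(\xi)\bigr)+[s,s]\xi\xi^\rho=\lambda s(1+1)=0.
\]

Let $L'$ be the subalgebra generated by $\partial$, $s_1\xi$, $s_2\xi$ and their images under $\rho$. These six elements span the $S_3$-invariant space with basis $\partial_j$, $s_i\xi_j$, where $i,j\in\{1,2\}$. Hence $L'$ is an algebra with triality, and its space $H$ contains $\partial$, $s_1\xi$, $s_2\xi$. It inherits the three identities proved above. It also contains $[\partial_1,s_i\xi]=s_i$ for $i=1,2$, so $S\subseteq L'$. This proves Theorem \ref{thm:3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Block} R.~E.~Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. (2) \textbf{90} (1969), 433--459.

\bibitem{Chein} O.~Chein, \emph{Moufang loops of small order. I}, Trans. Amer. Math. Soc. \textbf{188} (1974), 31--51.

\bibitem{Gl} G.~Glauberman, \emph{On loops of odd order}, J. Algebra \textbf{1} (1964), 374--396.

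\bibitem{Gr} A.~N.~Grishkov, \emph{The weakened Burnside problem for Moufang loops of prime period}, Sibirsk. Mat. Zh. \textbf{28} (1987), no.~3, 60--65.

\bibitem{GSZ} A.~Grishkov, L.~Sabinina, E.~Zelmanov, \emph{The Restricted Burnside Problem for Moufang loops}, arXiv:2005.11824.

\bibitem{Mann} A.~J.~S.~Mann, \emph{On the orders of groups of exponent four}, J. London Math. Soc. (2) \textbf{26} (1982), 64--76.

\bibitem{Nagy} G.~P.~Nagy, \emph{Burnside problems for Moufang and Bol loops of small exponent}, Acta Sci. Math. (Szeged) \textbf{67} (2001), 687--696.

\bibitem{RS} S.~Rodrigues, P.~Shumyatsky, \emph{Exponent of a finite group of odd order with an involutory automorphism}, Arch. Math. (Basel) \textbf{113} (2019), 113--118.

\bibitem{SF} A.~Saki, U.~Faghihi, \emph{Burnside identities in involutory quandles and group cores}, arXiv:2612.00582.

\bibitem{Z1} E.~I.~Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR-Izv. \textbf{36} (1991), 41--60.

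\bibitem{Z2} E.~I.~Zelmanov, \emph{A solution of the restricted Burnside problem for $2$-groups}, Math. USSR-Sb. \textbf{72} (1992), 543--565.

\bibitem{Z3} E.~Zelmanov, \emph{Lie algebras and torsion groups with identity}, J. Comb. Algebra \textbf{1} (2017), 289--340.

\end{thebibliography}

\end{document}
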